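\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Symmetric tensors that are not symbols of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth projective rational varieties with big tangent
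bundle carrying a symmetric tensor no power of which is the symbol of
a global differential operator, for any twist. We also determine which
differentials of the order spectral sequence can obstruct the
quantization of a symmetric tensor on half-forms.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the quantization of functions on the cotangent
bundle of a smooth complex projective variety $X$. Let $\calD$ be a
sheaf of twisted differential operators on $X$, and let $\calD_m$ be
its subsheaf of operators of order at most $m$. The principal symbol
gives an injection of graded algebras
\begin{equation}\label{eq:symbol}
\gr H^0(X,\calD)\longrightarrow \bigoplus_{m\geq 0}H^0(X,S^mT_X).
\end{equation}
The right hand side is the algebra of symmetric tensors of $X$, studied
by Beauville and Liu \cite{BL}. The quantization problem asks whether
(\ref{eq:symbol}) is an isomorphism for a suitable choice of $\calD$.
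The natural candidate is the sheaf $\calD^{1/2}$ of operators on
half-forms, for which the first obstruction to lifting a symbol always
vanishes.

The answer is positive in the basic examples. On a flag variety,
(\ref{eq:symbol}) is an isomorphism for every twist \cite{BB1,BoBr}.
Hitchin \cite{Hi} lifted the quadratic tensors on moduli spaces of
stable bundles to operators on half-forms, and Beilinson and Drinfeld
\cite{BD} quantized the Hitchin Hamiltonians of all degrees on the
moduli stack. The map (\ref{eq:symbol}) also matters for singularities.
Hsiao \cite{Hs} proved that $T_X$ is big if a section ring of $X$ has a
differential operator of negative degree, and Mallory \cite{Ma} used
this to find klt singularities that are not $D$-simple. Their arguments
pass from operators to tensors. To go back one needs to lift symbols.

There are classical negative results in a different setting.
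Groenewold \cite{Gr} showed that polynomials cannot be quantized
compatibly with all Poisson brackets. Lecomte and Ovsienko \cite{LO}
computed the cohomology classes that prevent the order filtration of a
smooth manifold from splitting equivariantly for all vector fields.
A related obstruction for an inclusion of Lie algebras is due to
Calaque, C\u{a}ld\u{a}raru and Tu \cite{CCT}. These results rule out a
natural quantization of all symbols at once. They do not give a single
tensor on a projective variety that has no quantization, and we know of
no earlier example in which every twist fails.

We show that the quantization problem has a negative answer. We
construct a smooth projective rational variety $X$ with big tangent
bundle and a tensor $\tilde\sigma\in H^0(X,S^mT_X)$ such that
\begin{equation}\label{eq:main}
\tilde\sigma^{\,j}\notin \gr H^0(X,\calD)
\qquad\text{for every $j\geq 1$ and every $\calD$.}
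\end{equation}
One can take $m=5$.

We also find how late an obstruction can appear. The successive
obstructions to lifting a tensor are the differentials $d_1,d_2,\dots$
of the spectral sequence of the order filtration. For $\calD^{1/2}$ the
odd ones vanish. For every even $r\geq 2$ we obtain (\ref{eq:main})
with $m=r+3$ and, on half-forms,
\[
d_1\tilde\sigma=\dots=d_{r-1}\tilde\sigma=0,\qquad
d_r\tilde\sigma\neq 0.
\]
Thus $d_r$ vanishes on the symmetric tensors of all smooth projective
varieties if and only if $r$ is odd.

The proof starts from an identity of Groenewold type in the Weyl
algebra, which involves only a finite dimensional algebraic group $H$.
By adjoining a representation of $H$ as new variables, we convert the
failure of equivariant quantization into one invariant tensor with no
invariant lift. We then form a fiber bundle with structure group $H$ on
which every global operator of the relevant order comes from an
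invariant operator on the fiber.

Section 2 recalls twisted differential operators and the order
filtration. In Section 3 we construct a tensor that cannot be
quantized. In Section 4 we extend the obstruction to all powers, make
the tangent bundle big, and state two questions that our examples leave
open.

\section{Twisted differential operators and the order filtration}

All varieties are over $\C$, and sheaves are taken in the Zariski
topology. We refer to \cite{BB2} for the following facts.

Sheaves of twisted differential operators on a smooth variety $X$ are
classified by the hypercohomology group
$\mathbb{H}^2(X,\Omega_X^{\geq 1})$, and each of them satisfies
$\calD_m/\calD_{m-1}=S^mT_X$. An element
$\lambda=\sum_a\lambda_a[L_a]$ of $\Pic(X)\otimes\C$ defines such a
sheaf $\calD^\lambda$. If $g_{a,ij}$ are transition functions of $L_a$,
it is glued from sheaves of ordinary differential operators by the
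automorphisms
\begin{equation}\label{eq:glue}
\xi\longmapsto \xi+\sum_a\lambda_a\,\frac{\xi(g_{a,ij})}{g_{a,ij}},
\qquad \xi\in T_X .
\end{equation}
If $X$ is projective and rational, then
$\mathbb{H}^2(X,\Omega_X^{\geq 1})=H^2(X,\C)=\Pic(X)\otimes\C$, so
there are no other twists.

We write $\calD^{1/2}$ for the sheaf with $\lambda=\frac12[K_X]$. It
exists whether or not $K_X$ has a square root. Automorphisms of $X$ act
on it, vector fields map to it by Lie derivative, and a volume form
identifies it with the sheaf of ordinary differential operators. It has
a transposition anti-involution, which preserves the order and acts on
$S^mT_X$ by $(-1)^m$.

We say that $\sigma\in H^0(X,S^mT_X)$ \emph{lifts to depth $s$} in
$\calD$ if it belongs to the image of
\[
H^0(X,\calD_m/\calD_{m-s-1})\longrightarrow H^0(X,S^mT_X).
\]
In the spectral sequence of the order filtration this means that
$d_1\sigma=\dots=d_s\sigma=0$. The symbol of a global operator lifts to
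every depth. The following parity argument is standard.

\begin{proposition}\label{prop:odd}
Let $r$ be odd. A symmetric tensor that lifts to depth $r-1$ in
$\calD^{1/2}$ lifts to depth $r$.
\end{proposition}

\begin{proof}
By averaging, we can choose a lift of depth $r-1$ on which
transposition acts by $(-1)^m$. The obstruction to lifting it one step
further has the same eigenvalue. It lies in $H^1(X,S^{m-r}T_X)$, where
transposition acts by $(-1)^{m-r}=-(-1)^m$. Hence it is zero.
\end{proof}

Finally, let $\pi:X\to B$ be a smooth morphism of smooth varieties. We
denote by $\calD^v\subset\calD$ the centralizer of $\pi^{-1}\calO_B$
and call its sections \emph{vertical} operators. We have
$\calD^v_m/\calD^v_{m-1}=S^mT_{X/B}$. If $\lambda$ is pulled back from
$B$, the automorphisms (\ref{eq:glue}) can be chosen to fix the
vertical vector fields. In that case $(\calD^\lambda)^v$ is the sheaf
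of ordinary vertical differential operators.

\section{A tensor without quantization}

Throughout this section $r\geq 2$ is an even integer, and we put
\[
k=r+2,\qquad m=r+3 .
\]
For a tensor of degree $m$, a lift of depth $r-1$ is a section of
$\calD_m/\calD_3$, and a lift of depth $r$ is a section of
$\calD_m/\calD_2$. If $Y$ is an affine space, $D_i(Y)$ denotes the
space of ordinary differential operators on $Y$ of order at most $i$.

\subsection{An identity in the Weyl algebra}
On the plane $\A^2$ with coordinates $x,y$, consider the commuting
vector fields $N_a=x^a\partial_y$, for $0\leq a\leq k-1$. Let
$\mathfrak{u}$ be their span, and define an element of its enveloping
algebra by
\[
u=\sum_{a=1}^{k-1}(-1)^a\binom{k}{a}N_aN_{k-a}.
\]
We let $\mathfrak{u}$ act on differential operators by commutators.
This action preserves each $D_i(\A^2)$.

\begin{proposition}\label{prop:weyl}
Suppose that $P\in D_k(\A^2)$ commutes with $\partial_y$ and has the
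same principal symbol as $\partial_x^k$. Then
\[
u\cdot P=-2\,k!\,\partial_y^2 .
\]
\end{proposition}

\begin{proof}
The centralizer of $\partial_y$ is generated by $x$, $\partial_x$ and
the central element $\partial_y$. On it we have
$\ad N_a=\partial_y(\ell^a-\rho^a)$, where $\ell$ and $\rho$ are left
and right multiplication by $x$. As $k$ is even and
$\sum_a(-1)^a\binom ka=0$,
\[
\sum_{a=0}^{k}(-1)^a\binom{k}{a}(\ell^a-\rho^a)(\ell^{k-a}-\rho^{k-a})
=-2(\ell-\rho)^k .
\]
The terms $a=0$ and $a=k$ on the left are zero. Therefore
$u\cdot P=-2\partial_y^2(\ad x)^kP$. Every term of $P$ other than
$\partial_x^k$ has degree less than $k$ in $\partial_x$, so
$(\ad x)^kP=k!$.
\end{proof}

The point is that $u\cdot P$ has order $2$ and does not depend on the
lower order terms of $P$.

\subsection{An invariant tensor}
Let $U$ be the additive group of polynomials $p(x)$ of degree less than
$k$, and let $H=U\rtimes\Gm$ act on $\A^2$ by
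\[
(x,y)\longmapsto (x,\,ty+p(x)).
\]
The Lie algebra of $U$ is $\mathfrak{u}$. Let $\Sigma$ be the
Hirzebruch surface obtained by adding a section at infinity to the
total space of $\calO_{\PP^1}(k-1)$. It contains $\A^2$ as the
complement of this section and of the fiber $x=\infty$. Since
$U=H^0(\PP^1,\calO(k-1))$, the action of $H$ extends to $\Sigma$. So do
the translations in $x$, because $\calO(k-1)$ is
$SL_2$-equivariant. Hence $\partial_x$ is a global vector field on
$\Sigma$.

Let $e$ be the class of the $k$-th power of the Lie derivative along
$\partial_x$ in the finite dimensional $H$-module
\[
H^0(\Sigma,\calD^{1/2}_k)\big/H^0(\Sigma,\calD^{1/2}_2),
\]
and let $V$ be the $H$-submodule generated by $e$. The principal symbol
is an $H$-equivariant map $\phi:V\to H^0(\Sigma,S^kT_\Sigma)$. The
order of a global operator can be computed on $\A^2$, where we
trivialize $\calD^{1/2}$ by the $U$-invariant form $dx\wedge dy$.
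Proposition \ref{prop:weyl} then gives
\begin{equation}\label{eq:relations}
N_0\cdot e=0,\qquad u\cdot e=0 .
\end{equation}

Let $W=V^*$, regarded as an affine space with a linear action of $H$,
and let $\overline W$ be its projective completion. We put
\[
Y=\A^2\times W\ \subset\ F=\Sigma\times\overline W .
\]
Each $v\in V$ is a linear function $z_v$ on $W$. Choose a basis $(e_i)$
of $V$ and write $z_i=z_{e_i}$. The constant vector fields
$\partial_{z_i}$ extend to $\overline W$ and transform as the basis
dual to $(e_i)$. Hence
\begin{equation}\label{eq:sigma}
\sigma=\sum_i\phi(e_i)\,\partial_{z_i}\ \in\ H^0(F,S^mT_F)
\end{equation}
is $H$-invariant.

\begin{proposition}\label{prop:fiber}
The tensor $\sigma$ has the following properties.
\begin{enumerate}
\item It is the symbol of an $H$-invariant section of
$\calD^{1/2}_m/\calD^{1/2}_3$ on $F$.
\item Its restriction to $Y$ is not the symbol of any $U$-invariant
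element of $D_m(Y)/D_2(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take $\sum_ie_i\,\partial_{z_i}$, with $\partial_{z_i}$ acting
by Lie derivative. It is defined modulo operators of order $3$, and it
is invariant for the same reason as $\sigma$.

For (2), suppose that $Q\in D_m(Y)$ has symbol $\sigma$ and is
$U$-invariant modulo $D_2(Y)$. For $v\in V$ define an operator on
$\A^2$ by
\[
P_v(f)=Q(z_vf)\big|_{z=0},\qquad f\in\C[x,y].
\]
Only the terms of $Q$ containing exactly one derivative in $z$
contribute. So $P_v$ has order at most $k$ and symbol $\phi(v)$, and
its class modulo $D_1(\A^2)$ depends only on the class of $Q$ modulo
$D_2(Y)$. The construction commutes with the action of $U$. Therefore
$v\mapsto P_v$ is a homomorphism of $U$-modules
\[
V\longrightarrow D_k(\A^2)/D_1(\A^2).
\]
By (\ref{eq:relations}), both $[\partial_y,P_e]$ and $u\cdot P_e$ lie
in $D_1(\A^2)$.

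Write $P_e=\sum c_{ab}(x,y)\partial_x^a\partial_y^b$, and let $P$ be
the sum of the terms with $a+b\geq 2$. The first condition says that
the coefficients of $P$ do not depend on $y$. The second gives
$u\cdot P\in D_1(\A^2)$. But $u\cdot P=-2\,k!\,\partial_y^2$ by
Proposition \ref{prop:weyl}, a contradiction.
\end{proof}

\subsection{A principal bundle over a rational surface}
We now look for a base over which global sections of associated bundles
are the same as $H$-invariants. The argument below is the usual one for
the universal vector extension of an abelian variety; see \cite{Br}.

Let $B_0=\PP^1\times\PP^1$ and $L=\calO(k-1,-2)$. By the K\"unneth
formula,
\[
\dim H^1(B_0,L)=k,\qquad H^0(B_0,L^n)=0\quad\text{for all } n\neq 0 .
\]
Choose $c\in U\otimes H^1(B_0,L)$ inducing an isomorphism
$U^*\to H^1(B_0,L)$. Transition functions $g_{ij}$ of $L$ and a
\v{C}ech cocycle $p_{ij}$ representing $c$ give transition maps
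$y\mapsto g_{ij}y+p_{ij}(x)$. They define a Zariski locally trivial
principal $H$-bundle $\calP\to B_0$.

\begin{proposition}\label{prop:torsor}
For every rational $H$-module $M$, possibly of infinite dimension,
\[
H^0(B_0,\calP\times^HM)=M^H .
\]
\end{proposition}

\begin{proof}
The left hand side is $(\calO(\calP)\otimes M)^H$, so it suffices to
prove that $\calO(\calP)=\C$. The quotient $\calP/U$ is the
$\Gm$-bundle $L^\times$ of $L$, and
$H^i(L^\times,\calO)=\bigoplus_{n\in\mathbb{Z}}H^i(B_0,L^n)$. In
particular $\calO(\calP)^U=\C$.

Suppose that $\calO(\calP)\neq\C$. As $U$ is unipotent, it fixes a
nonzero vector of $\calO(\calP)/\C$. So there is a nonconstant function
$f$ on which each $p\in U$ acts by adding a constant $\mu(p)$. Here
$\mu\in U^*$, and $\mu\neq0$ because $\calO(\calP)^U=\C$. The function
$f$ trivializes the $\mathbb{G}_a$-bundle on $L^\times$ obtained from
$\calP\to L^\times$ by pushing out along $\mu$. The class of that
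bundle is $\mu(c)\in H^1(B_0,L)\subset H^1(L^\times,\calO)$, which is
nonzero by the choice of $c$. This is a contradiction.
\end{proof}

To exclude operators that differentiate along the base, we blow up
points.

\begin{proposition}\label{prop:blowup}
Let $\calE$ be a vector bundle on $B_0$. There is a blow-up
$\beta:B\to B_0$ of finitely many distinct points such that
\[
H^0(B,\beta^*\calE\otimes S^jT_B)=0\qquad\text{for } 1\leq j\leq m .
\]
\end{proposition}

\begin{proof}
The spaces $H^0(B_0,\calE\otimes S^jT_{B_0})$, $1\leq j\leq m$, are
finite dimensional. So there is a finite set of points on which none of
their nonzero elements vanishes identically. Let $\beta$ be the blow-up
of this set.

The differential $d\beta$ embeds $H^0(B,\beta^*\calE\otimes S^jT_B)$ in
$H^0(B_0,\calE\otimes S^jT_{B_0})$. Let $b$ be one of the chosen
points. At the point of the exceptional curve given by a line
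$l\subset T_bB_0$, the image of $d\beta$ is $l$. Thus a section coming
from $B$ takes its value at $b$ in $\calE_b\otimes S^jl$ for every $l$.
Since $j\geq1$, this value is zero. The section vanishes on the whole
chosen set, so it is zero.
\end{proof}

\subsection{The associated fiber bundle}
We apply Proposition \ref{prop:blowup} to
\[
\calE=\bigoplus_{i=0}^{m}\calE_i,\qquad
\calE_i=\calP\times^HH^0(F,S^iT_F),
\]
and define
\[
\pi:Z=(\beta^*\calP)\times^HF\longrightarrow B .
\]
This is a Zariski locally trivial bundle whose base and fiber are
smooth, projective and rational. The boundary $F\setminus Y$ has
$H$-invariant components and supports an effective ample divisor, which
gives a $\pi$-ample divisor on $Z$. So $Z$ is smooth, projective and
rational. The invariant tensor (\ref{eq:sigma}) defines a section of
$S^mT_{Z/B}\subset S^mT_Z$, which we again call $\sigma$.

\begin{theorem}\label{thm:basic}
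The tensor $\sigma\in H^0(Z,S^mT_Z)$ lifts to depth $r-1$ in
$\calD^{1/2}$. It does not lift to depth $r$ in any sheaf of twisted
differential operators on $Z$.
\end{theorem}

\begin{proof}
Since $K_Z=K_{Z/B}\otimes\pi^*K_B$, the vertical part of $\calD^{1/2}$
consists of the operators on half-forms along the fibers. The first
assertion therefore follows from Proposition \ref{prop:fiber}(1).

Now let $\calD$ be any sheaf of twisted differential operators on $Z$,
and suppose that $Q\in H^0(Z,\calD_m/\calD_2)$ has symbol $\sigma$.

We first show that $Q$ is vertical. The quotient of $\calD_m/\calD_2$
by $\calD_m^v/\calD_2^v$ is filtered with graded pieces
$S^nT_Z/S^nT_{Z/B}$, $3\leq n\leq m$. Each of these is in turn filtered
with graded pieces
\[
S^iT_{Z/B}\otimes\pi^*S^jT_B,\qquad i+j=n,\quad j\geq 1 .
\]
The space of global sections of such a piece is
$H^0(B,\beta^*\calE_i\otimes S^jT_B)$, which is zero by the choice of
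$B$. Hence $Q\in H^0(Z,\calD^v_m/\calD^v_2)$.

Next we restrict to the open set $Z^\circ=(\beta^*\calP)\times^HY$. As
$Z$ is rational, $\calD=\calD^\lambda$ for some
$\lambda\in\Pic(Z)\otimes\C$. The map $Z^\circ\to B$ is a Zariski
locally trivial bundle of affine spaces, so $\Pic(B)\to\Pic(Z^\circ)$
is surjective. By the last paragraph of Section 2, $\calD^v$ restricts
on $Z^\circ$ to the sheaf of ordinary vertical operators. Using
$\beta_*\calO_B=\calO_{B_0}$ and Proposition \ref{prop:torsor}, we get
\[
H^0(Z^\circ,\calD^v_m/\calD^v_2)
=H^0\big(B_0,\calP\times^H(D_m(Y)/D_2(Y))\big)
=\big(D_m(Y)/D_2(Y)\big)^H .
\]
These identifications preserve principal symbols. So $Q$ gives an
$H$-invariant element of $D_m(Y)/D_2(Y)$ with symbol $\sigma$, contrary
to Proposition \ref{prop:fiber}(2).
\end{proof}

\section{Powers and positivity of the tangent bundle}

One might hope that a tensor becomes quantizable after raising it to a
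power, or that the obstruction disappears when the tangent bundle is
big. Two more $\PP^1$ factors in the fiber rule out both.

Recall that $T_X$ is \emph{big} if the tautological class $\zeta$ on
the projective bundle $q:\PP(T_X)\to X$ of rank one quotients is big.
This holds as soon as
\begin{equation}\label{eq:big}
H^0(X,S^nT_X\otimes M^{-1})\neq0
\end{equation}
for some $n>0$ and some ample line bundle $M$. Indeed, $\zeta+a\,q^*M$
is ample for large $a$, and then
$(an+1)\zeta=(\zeta+a\,q^*M)+a(n\zeta-q^*M)$ is the sum of an ample
class and an effective class.

\begin{theorem}\label{thm:main}
For every even $r\geq2$ there are a smooth projective rational variety
$X$ and a tensor $\tilde\sigma\in H^0(X,S^{r+3}T_X)$ with the following
properties.
\begin{enumerate}
\item The tensor $\tilde\sigma$ lifts to depth $r-1$ in $\calD^{1/2}$.
\item For no $j\geq1$ and no sheaf $\calD$ of twisted differential
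operators does $\tilde\sigma^{\,j}$ lift to depth $r$ in $\calD$. In
particular, $\tilde\sigma^{\,j}$ is not the symbol of a global section
of $\calD$.
\item The tangent bundle $T_X$ is big.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of Section 3. Let $A$ be a line bundle on $B$, to
be chosen in the proof of (3), and let $\overline A$ be its total space
with a section added at infinity. Put
\[
X=(Z\times_B\overline A)\times\PP^1,\qquad
\tilde\sigma=\sigma+\partial_w^{\,m},
\]
where $w$ is an affine coordinate on the last factor. Then $X$ is
smooth, projective and rational. The projection $\tilde\pi:X\to B$ is a
bundle with fiber $F\times\PP^1\times\PP^1$ and structure group
$H\times\Gm$, and $\tilde\sigma$ is a vertical tensor.

For (1), add the $m$-th power of the Lie derivative along $\partial_w$
to the section of Proposition \ref{prop:fiber}(1). The sum is invariant
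under $H\times\Gm$, so it defines the required section on $X$.

For (2), let $X^\circ\subset X$ be the total space of the vector bundle
$\pi^*A\oplus\calO_Z$ over $Z$. Since $X$ is rational and
$\Pic(X^\circ)=\Pic(Z)$, the restriction of $\calD$ to $X^\circ$ is
defined by the pullback of some $\lambda\in\Pic(Z)\otimes\C$. Put
$b=(j-1)m$. To a local operator $Q$ on $X^\circ$ we associate the local
operator on $Z$
\[
R(Q):\ f\longmapsto \frac{1}{b!}\,Q(w^bf)\big|_{Z},
\]
where $f$ is pulled back to $X^\circ$ and $Z$ is embedded as the zero
section. The map $R$ commutes with the gluing maps (\ref{eq:glue}),
because their transition functions come from $Z$. Only the terms of $Q$
with exactly $b$ derivatives in $w$ contribute to $R(Q)$, so $R$ lowers
the order by $b$. It therefore induces a map
\[
H^0(X,\calD_{jm}/\calD_{jm-r-1})\longrightarrow
H^0(Z,\calD^\lambda_m/\calD^\lambda_{m-r-1}).
\]
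A section with symbol $(\sigma+\partial_w^m)^j$ is sent to a section
whose symbol is the coefficient of $\partial_w^b$, namely $j\sigma$. By
Theorem \ref{thm:basic} there is no such section.

For (3), choose a nonzero constant vector field $\partial_z$ on $W$
that is an eigenvector of $H$. It exists because $H$ is connected and
solvable. Let $t$ be a fiber coordinate on $A$. The tensor
\[
\tau=\partial_y\,\partial_z\,\partial_t\,\partial_w
\]
on $F\times\PP^1\times\PP^1$ is an eigenvector of $H\times\Gm$. It
defines a nonzero section of
$S^4T_X\otimes\tilde\pi^*(L^d\otimes A^{-1})$, where $L$ is pulled back
to $B$ and the integer $d$ does not depend on $A$. We take
$A=L^d\otimes A_0$ with $A_0$ ample on $B$.

On $\Sigma$, the field $\partial_y$ vanishes along the section at
infinity and, since $k\geq2$, along the fiber $x=\infty$. Each of the
other three fields vanishes along the divisor at infinity of its
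factor. These divisors together support an effective
$\tilde\pi$-ample divisor $E$ on $X$. For large $n$ the line bundle
$M=\calO(E)\otimes\tilde\pi^*A_0^n$ is ample, and $\tau^n$ is a nonzero
section of $S^{4n}T_X\otimes M^{-1}$. So (\ref{eq:big}) holds.
\end{proof}

Together with Proposition \ref{prop:odd}, this determines the possible
obstructions on half-forms.

\begin{corollary}
In the order spectral sequence of $\calD^{1/2}$, the differential $d_r$
vanishes in cohomological degree zero for all smooth projective
varieties if and only if $r$ is odd. In particular, there is no page at
which this spectral sequence degenerates for all smooth projective
rational varieties.
\end{corollary}

\begin{remark}
Our examples leave two questions open. The first is whether
(\ref{eq:symbol}) is an isomorphism for $\calD^{1/2}$ when $X$ is Fano.
The construction does not control $-K_X$, since it blows up many points
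of the base.

The second is whether symbols can be lifted up to a factor. Theorem
\ref{thm:main} shows that taking powers is not enough. It does not
exclude that $\gr H^0(X,\calD^{1/2})$ and the algebra of symmetric
tensors always have the same field of fractions. Nor does it decide the
converse of Hsiao's theorem, that is, whether bigness of $T_X$ forces
the section rings of $X$ to have differential operators of negative
degree.
\end{remark}

\end{document}
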